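\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of the reciprocal lower bound]{A short proof of the reciprocal lower bound on modulus in metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification.} Primary 30L10, Secondary 30C65, 28A75.}

\begin{abstract}
We give a short proof of the theorem of Rajala and Romney that the moduli of the two curve families joining opposite sides of a quadrilateral $Q$ in a metric surface have product bounded below by a universal constant. We obtain the sharp constant $(\pi/4)^2$, first found by Eriksson-Bique and Poggi-Corradini. The method is to map $Q$ onto the unit square and estimate the area of the image. It uses no coarea inequality, level sets or Sobolev theory.
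\end{abstract}

\maketitle

\section{Introduction}

By the Riemann mapping theorem, the two families of curves joining opposite sides of a planar quadrilateral have conformal moduli whose product is $1$. Rajala \cite{Raj:17} discovered that an approximate form of this identity governs the quasiconformal uniformization of {\it metric surfaces}, that is, metric spaces homeomorphic to $\mathbb{R}^2$ whose Hausdorff 2-measure $\mathcal{H}^2$ is locally finite. See \cite{Nta:25} for a survey of the subject.

We begin with the terminology. Let $(X,d)$ be a metric surface and $\Gamma$ a family of curves in $X$. A Borel function $\rho\colon X \to [0,\infty]$ is {\it admissible} for $\Gamma$ if $\int_\gamma \rho\,ds \geq 1$ for each locally rectifiable $\gamma \in \Gamma$. The {\it modulus} $\Mod \Gamma$ is the infimum of $\int_X \rho^2\,d\mathcal{H}^2$ over admissible $\rho$. The curves in a set $G$ that join $E$ to $F$ form the family $\Gamma(E,F;G)$. A {\it quadrilateral} $Q \subset X$ is a homeomorphic image of $[0,1]^2$, and its {\it sides} $\zeta_1,\zeta_2,\zeta_3,\zeta_4$ are the images of the edges of the square in cyclic order. Put
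$$\Gamma_1(Q) = \Gamma(\zeta_1,\zeta_3;Q), \qquad \Gamma_2(Q) = \Gamma(\zeta_2,\zeta_4;Q).$$

\begin{defi}
We call $X$ {\it reciprocal} if, for some $\kappa \geq 1$, every quadrilateral $Q \subset X$ satisfies
\begin{equation} \label{equ:reciprocality}
1/\kappa \leq \Mod \Gamma_1(Q) \Mod \Gamma_2(Q) \leq \kappa,
\end{equation}
and if the modulus of the curves joining $B(x,r)$ to $X \setminus B(x,R)$ tends to zero with $r$, for each fixed $x \in X$ and $R>0$.
\end{defi}

The main theorem of \cite{Raj:17} is that the reciprocal surfaces are exactly those quasiconformally equivalent to a planar domain. Rajala and Romney \cite{RR:19} showed that the lower bound in \eqref{equ:reciprocality} holds in every metric surface, with $\kappa = 2000^2 \cdot (4/\pi)^2$. They conjectured that $(4/\pi)^2$ suffices, and this was proved by Eriksson-Bique and Poggi-Corradini \cite{EP:22}. Our purpose is to give a simpler proof of the result in this sharp form.

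\begin{thm} \label{thm:main}
Every quadrilateral $Q$ in a metric surface satisfies
$$\Mod \Gamma_1(Q) \Mod \Gamma_2(Q) \geq (\pi/4)^2.$$
\end{thm}

Equality holds for the unit square in the plane with the $\ell^\infty$-metric; see \cite[Sec.~1]{EP:22}.

The proofs in \cite{RR:19} and \cite{EP:22} both build a potential from $\Gamma_1(Q)$ and then find curves of $\Gamma_2(Q)$ in its level sets. This requires a coarea inequality, a theorem of plane topology to extract continua from the level sets, and the fact that continua of finite length are rectifiably connected. In \cite{RR:19} the potential is an energy minimizer. In \cite{EP:22}, which contains the simplest earlier proof known to us, it is a Lipschitz approximation of a Sobolev function. Theorem \ref{thm:main} can also be deduced from the much deeper uniformization theorem of Ntalampekos and Romney \cite{NR:22}.

Our approach is to treat the two families alike. An admissible function $\rho_i$ for $\Gamma_i(Q)$ yields a continuous potential $u_i$ that goes from $0$ to $1$ across $Q$ with slope essentially at most $\rho_i$. The image of $(u_1,u_2)$ contains the unit square. On the other hand, a small set of diameter $r$ is mapped into a rectangle of area about $\rho_1\rho_2 r^2$. The definition of $\mathcal{H}^2$ and the Cauchy--Schwarz inequality then finish the proof. None of the three tools listed above is needed.

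Both halves of this argument have precedents. Mapping a cube onto a box by distance functions is the classical method of Besicovitch \cite{Bes:52} and Derrick \cite{Der:68}. Kinneberg \cite[Thm.~1.5]{Kin:16}, building on Schramm \cite{Sch:93}, adapted it to open covers with a separate weight for each direction, and deduced lower bounds for Hausdorff content. The construction of potentials from discrete chains is taken from Eriksson-Bique \cite{Eri:23} and \cite[Sec.~3]{EP:22}; related arguments appear in \cite{Che:99} and \cite{CC:24}. Our contribution is to combine the two methods, and to shorten the second. We regard a chain as a step function with values in $Q$, a device for which we claim no novelty (compare \cite{CC:24} and \cite[Prop.~3.3.1]{AGS:08}). Fatou's lemma then replaces the continuous approximation of the weight, the embedding in $\ell^\infty$ and the extension of weights used in \cite{EP:22}. We note that \cite{EP:22} also proves a duality inequality for separating sets in general compact spaces, which we do not address.

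Section \ref{sec:preliminaries} records two textbook facts. The potentials are constructed in Section \ref{sec:potential}, and Section \ref{sec:lower_bound} contains the area estimate and the proof of Theorem \ref{thm:main}.

\section{Preliminaries} \label{sec:preliminaries}

Fix a quadrilateral $Q$ in a metric surface, and abbreviate $\Gamma_i = \Gamma_i(Q)$. As in \cite{RR:19}, Hausdorff measure is normalized by
$$\mathcal{H}^2(A) = \lim_{\delta \to 0}\, \inf \Big\{ \frac{\pi}{4} \sum_l (\diam B_l)^2 : A \subset \bigcup_{l=1}^\infty B_l,\ \diam B_l < \delta \Big\}.$$
Since $Q$ is compact, $\mathcal{H}^2(Q) < \infty$. We write $\|\cdot\|$ for the norm of $L^2(Q,\mathcal{H}^2)$ and $|\cdot|$ for Lebesgue outer measure in $\mathbb{R}^2$. Only the values of an admissible function on $Q$ matter, and large constants are admissible, so both moduli are finite.

The first fact is a form of the Vitali--Carath\'eodory theorem. We recall its proof.

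\begin{lemm} \label{lemm:majorant}
Let $\rho\colon Q \to [0,\infty]$ be Borel with $\|\rho\| < \infty$, and let $\varepsilon>0$. There is a lower semicontinuous $g\colon Q \to [0,\infty]$ with $g \geq \rho$ and $\|g\| \leq \|\rho\| + \varepsilon$.
\end{lemm}
\begin{proof}
Let $\eta>0$. By outer regularity, each set $S_k = \{\rho^2 > k\eta\}$, $k \geq 0$, lies in a relatively open $U_k \subset Q$ with $\mathcal{H}^2(U_k \setminus S_k) \leq 2^{-k}$. Since $\rho^2 \leq \eta\sum_k \chi_{S_k} \leq \rho^2 + \eta$, the function $g = (\eta \sum_k \chi_{U_k})^{1/2}$ works when $\eta$ is small.
\end{proof}

The second is the Poincar\'e--Miranda theorem \cite{Kul:97}, an equivalent form of Brouwer's fixed point theorem. It says that two continuous functions $\varphi_1,\varphi_2\colon [0,1]^2 \to \mathbb{R}$ have a common zero, provided that $\varphi_i \leq 0$ on the edge $\{x_i = 0\}$ and $\varphi_i \geq 0$ on the edge $\{x_i = 1\}$ for $i=1,2$. Identifying $Q$ with the square and taking $\varphi_i = u_i - y_i$ for $y \in [0,1]^2$ gives the following.

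\begin{lemm} \label{lemm:onto}
For $i=1,2$, let $u_i\colon Q \to \mathbb{R}$ be continuous, with $u_i = 0$ on $\zeta_i$ and $u_i = 1$ on $\zeta_{i+2}$. Then the image of $(u_1,u_2)$ contains $[0,1]^2$.
\end{lemm}

\section{Construction of the potentials} \label{sec:potential}

There may be few rectifiable curves in $Q$, so a potential defined by integrating along curves need not be continuous. We therefore sum along finite chains of points.

\begin{prop} \label{prop:potential}
Let $E,F$ be opposite sides of $Q$, let $g\colon Q \to [0,\infty]$ be lower semicontinuous and admissible for $\Gamma(E,F;Q)$, and let $\varepsilon>0$. Then there are a number $\delta>0$, a bounded Borel function $h$ with $0 \leq h \leq g+\varepsilon$, and a continuous function $u\colon Q \to [0,1]$ such that $u=0$ on $E$, $u=1$ on $F$, and
\begin{equation} \label{equ:slope}
|u(x)-u(y)| \leq \max\{h(x),h(y)\}\, d(x,y) \quad \text{whenever } d(x,y) \leq \delta.
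\end{equation}
\end{prop}
\begin{proof}
For $n \in \mathbb{N}$, put $h_n = \min\{g,n\} + \varepsilon$. An {\it $n$-chain} is a sequence $x_0,\ldots,x_m$ in $Q$, $m \geq 0$, with $d(x_k,x_{k+1}) \leq 1/n$ for all $k<m$. Define
$$v_n(x) = \min\Big\{1,\ \inf \sum_{k=0}^{m-1} h_n(x_k)\, d(x_k,x_{k+1})\Big\},$$
with the infimum over all $n$-chains such that $x_0 \in E$ and $x_m = x$. Then $v_n = 0$ on $E$. Appending a point to a chain shows that $v_n(y) \leq v_n(x) + h_n(x)\,d(x,y)$ if $d(x,y) \leq 1/n$. Thus \eqref{equ:slope} holds for $(u,h,\delta) = (v_n,h_n,1/n)$, and $v_n$ is continuous because $h_n$ is bounded. It remains to find $n$ such that $v_n = 1$ on $F$.

Suppose there is none. Then for each $n$ some $n$-chain $x_0,\ldots,x_m$ from $E$ to $F$ has sum less than $1$. As $h_n \geq \varepsilon$, its length $L_n = \sum_k d(x_k,x_{k+1})$ satisfies $0 < \dist(E,F) \leq L_n \leq 1/\varepsilon$. Divide $[0,1)$ into consecutive intervals $[t_k,t_{k+1})$ of length $d(x_k,x_{k+1})/L_n$. Define a step function $\gamma_n\colon [0,1] \to Q$ by $\gamma_n = x_k$ on $[t_k,t_{k+1})$ and $\gamma_n(1) = x_m$. Then $\gamma_n(0) \in E$, $\gamma_n(1) \in F$, and
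\begin{gather}
L_n \int_0^1 h_n(\gamma_n(t))\,dt = \sum_{k=0}^{m-1} h_n(x_k)\, d(x_k,x_{k+1}) < 1, \label{equ:cost} \\
d(\gamma_n(s),\gamma_n(t)) \leq L_n|s-t| + 1/n \quad \text{for all } s,t \in [0,1]. \label{equ:almost_lipschitz}
\end{gather}

By compactness and a diagonal argument, we may pass to a subsequence along which $L_n \to L>0$ and $\gamma_n(t)$ converges for every rational $t$. By \eqref{equ:almost_lipschitz}, $\gamma_n(t)$ then converges for every $t$, and the limit $\gamma$ is an $L$-Lipschitz curve in $Q$ from $E$ to $F$. In particular,
$$1 \leq \int_\gamma g\,ds \leq L\int_0^1 g(\gamma(t))\,dt.$$
Lower semicontinuity of $g$ gives $g(\gamma(t)) + \varepsilon \leq \liminf_{n} h_n(\gamma_n(t))$ for all $t$. Hence, by Fatou's lemma and \eqref{equ:cost},
$$1 + \varepsilon L \leq L\int_0^1 \big(g(\gamma(t)) + \varepsilon\big)\,dt \leq \liminf_{n \to \infty} L_n \int_0^1 h_n(\gamma_n(t))\,dt \leq 1,$$
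a contradiction.
\end{proof}

\section{Reciprocal lower bound} \label{sec:lower_bound}

The following estimate takes the place of the coarea inequalities in \cite{RR:19} and \cite{EP:22}.

\begin{prop} \label{prop:area}
Let $f = (u_1,u_2)\colon Q \to \mathbb{R}^2$, and let $h_1,h_2\colon Q \to [0,\infty)$ be bounded Borel functions. If both pairs $(u_i,h_i)$ satisfy \eqref{equ:slope} for some $\delta>0$, then
$$|f(Q)| \leq \frac{4}{\pi} \int_Q h_1h_2\,d\mathcal{H}^2.$$
\end{prop}
\begin{proof}
Given $\eta>0$, partition $Q$ into the Borel sets
$$A_{jk} = \{x \in Q : (j-1)\eta \leq h_1(x) < j\eta,\ (k-1)\eta \leq h_2(x) < k\eta\}, \quad j,k \geq 1.$$
If $B \subset A_{jk}$ and $\diam B < \delta$, then by \eqref{equ:slope} the set $f(B)$ lies in a rectangle with side lengths $j\eta \diam B$ and $k\eta \diam B$. Summing over countable covers of $A_{jk}$ by such sets and taking the infimum, we get
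$$|f(A_{jk})| \leq \frac{4}{\pi}\, jk\eta^2\, \mathcal{H}^2(A_{jk}) \leq \frac{4}{\pi} \int_{A_{jk}} (h_1+\eta)(h_2+\eta)\,d\mathcal{H}^2.$$
Now sum over $j,k$ and let $\eta \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $i=1,2$, let $\rho_i$ be admissible for $\Gamma_i$ with $\|\rho_i\| < \infty$. Fix $\varepsilon>0$, and let $g_i \geq \rho_i$ be given by Lemma \ref{lemm:majorant}. Then $g_i$ is admissible for $\Gamma_i$, so Proposition \ref{prop:potential} with $E = \zeta_i$ and $F = \zeta_{i+2}$ provides functions $u_i$ and $h_i \leq g_i + \varepsilon$. By Lemma \ref{lemm:onto}, the image of $f = (u_1,u_2)$ contains the unit square. Proposition \ref{prop:area} and the Cauchy--Schwarz inequality give
$$\frac{\pi}{4} \leq \int_Q h_1h_2\,d\mathcal{H}^2 \leq \|h_1\|\,\|h_2\| \leq \prod_{i=1}^2 \big( \|\rho_i\| + \varepsilon + \varepsilon\, \mathcal{H}^2(Q)^{1/2} \big).$$
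Letting $\varepsilon \to 0$ yields $\|\rho_1\|^2\|\rho_2\|^2 \geq (\pi/4)^2$. The theorem follows on taking the infimum over $\rho_1$ and $\rho_2$.
\end{proof}

\begin{rem}
The argument is not tied to dimension two or to the exponent $2$. Let $Q$ be a metric space homeomorphic to $[0,1]^N$, $N \geq 2$, with $\mathcal{H}^N(Q) < \infty$. Here $\mathcal{H}^N$ has normalizing constant $\omega_N/2^N$, where $\omega_N$ is the volume of the Euclidean unit ball. Let $\Gamma_i$ consist of the curves joining the $i$th pair of opposite faces, and let $\Mod_p$ be defined by minimizing $\int_Q \rho^p\,d\mathcal{H}^N$. If $p_1,\ldots,p_N \in (1,\infty)$ and $\sum_i 1/p_i = 1$, then
$$\prod_{i=1}^N (\Mod_{p_i} \Gamma_i)^{1/p_i} \geq \frac{\omega_N}{2^N}.$$
Indeed, Proposition \ref{prop:potential} is unchanged, Lemma \ref{lemm:majorant} holds in $L^{p_i}$ with the same proof, and the Poincar\'e--Miranda theorem holds in every dimension. One then uses boxes in Proposition \ref{prop:area} and H\"older's inequality in the last step. The case $N=2$ is \cite[Cor.~1.2]{EP:22}.
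\end{rem}

\end{document}
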